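\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Infinite-dimensional Lipschitz stability of EIT]{Global Lipschitz stability of two-dimensional Electrical Impedance Tomography on infinite-dimensional spaces of conductivities}
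\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work concerns the nonlinear inverse problem of electrical impedance tomography in a bounded simply-connected planar $C^{1,\alpha}$ domain. The conductivity is shown to depend Lipschitz continuously on the Neumann-to-Dirichlet map within infinite-dimensional linear spaces that exhaust $L^2$. These are the polyharmonic functions of any fixed order, as well as the piecewise constant and the continuous piecewise polynomial functions on meshes whose cells are not small compared with their distance to the boundary. Only positive lower and upper bounds are imposed on the conductivities, and the stability constant does not depend on the number of cells. For piecewise constant conductivities, the condition on the mesh is also necessary. The estimate holds from the natural operator norm to $L^\infty$ for any contrast, and from the Hilbert--Schmidt norm to $L^2$ if the contrast is below four.
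\end{abstract}

\maketitle

{\narrower\noindent Keywords: electrical impedance tomography, Calder\'on problem, Lipschitz stability, Hilbert--Schmidt operators, polyharmonic functions, graded meshes.

\smallskip\noindent 2020 Mathematics Subject Classification: 35R30, 35R25, 35B35, 30C62.\par}

\section{Introduction}

In {\em electrical impedance tomography} (EIT), currents are driven through the boundary of a body $\Omega$, and the resulting boundary voltages are used for imaging the conductivity $\gamma$ in the equation
\[
-\nabla\cdot(\gamma\nabla u)=0\qquad\text{in }\Omega.
\]
Ideal measurements are described by the {\em Neumann-to-Dirichlet} (ND) map $\Lambda(\gamma)$. In two dimensions, it determines every conductivity that is bounded away from zero and infinity \cite{AP}. Under smoothness bounds, however, the dependence of $\gamma$ on $\Lambda(\gamma)$ is in general only logarithmic \cite{CFR,Mandache}.

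The motivation for this work is the much better behavior recently found for the {\em linearized} problem. Bisch, Hirvensalo and Hyv\"onen \cite{BHH} proved that the Fr\'echet derivative $F=D\Lambda(1)$ is bounded from $L^2(\Omega)$ to the Hilbert--Schmidt operators, which gives a Hilbert space setting for infinitely fine discretizations. Completing their earlier work \cite{GH24}, Garde and Hyv\"onen \cite{GH26} then showed that in the unit disk $F$ is bounded from below on the polyharmonic functions of any fixed order. These spaces are infinite-dimensional, and their union is dense in $L^2$. Measured data are not linear in $\gamma$, though. One would thus like to know whether the {\em nonlinear} problem is well-posed on such spaces, and whether the finite element discretizations used in practice can be refined indefinitely without losing stability.

The main result of this work answers both questions affirmatively. The nonlinear problem is globally Lipschitz stable on each polyharmonic space, and on piecewise constant and continuous finite element spaces over finite or infinite meshes that are graded towards the boundary. The conductivities need not be close to each other or continuous up to the boundary, and the classes are in general not compact in $L^\infty(\Omega)$. The estimate in $L^\infty(\Omega)$ holds for any contrast. The estimate in the Hilbert space setting of \cite{BHH} is obtained for contrasts below four.

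Lipschitz stability for finitely many unknowns goes back to Alessandrini and Vessella \cite{AV}; see also \cite{ADGS,Harrach}. Those constants depend on the number of cells, and on uniform meshes they must grow exponentially in a power of it \cite{Rondi}. Meshes that become coarser with depth have been proposed on the basis of resolution studies \cite{MMM,WR}, but we are not aware of a stability estimate that is uniform over them. The closest nonlinear result in infinite dimensions is due to Garde, Hirvensalo and Hyv\"onen \cite{GHH}, and it requires a decay assumption and a sign condition on the Zernike coefficients. No such conditions appear here. For harmonic conductivities that are continuous up to the boundary, the $L^\infty$ estimate already follows from boundary determination \cite{SU} and the maximum principle.

The results are stated in Section~\ref{sec:setting}. Sections~\ref{sec:weighted}--\ref{sec:disk} prove the main theorem in the unit disk, and Section~\ref{sec:general} treats other domains and the corollaries.

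\subsection{On the notation}
We identify $\R^2$ with $\C$. The unit disk is $D$, and $B(a,r)$ is the open disk with center $a$ and radius $r$. The gradient of a real function is identified with the complex number $\nabla u=2\db u$, and $X\cdot Y=\re(X\overline Y)$ is the dot product. For a complex function, $|\nabla f|$ is the norm of the differential. We abbreviate $\|\cdot\|_t=\|\cdot\|_{L^t(D)}$. The positive constants $c$ and $C$ may change from line to line.

\section{Problem setting and main results}
\label{sec:setting}

Let $\Omega\subset\R^2$ be a bounded simply-connected $C^{1,\alpha}$ domain, $0<\alpha<1$, and set $d(x)=\dist(x,\partial\Omega)$. Given a conductivity $\gamma\in L^\infty(\Omega;\R)$ with a positive lower bound and a mean-free current density $g\in H^{-1/2}_\diamond(\partial\Omega)$, let $u_g^\gamma\in H^1(\Omega)$ be the weak solution of
\[
-\nabla\cdot(\gamma\nabla u)=0\ \text{ in }\Omega,\qquad \gamma\,\partial_\nu u=g\ \text{ on }\partial\Omega
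\]
with a mean-free trace. The ND map is $\Lambda(\gamma):g\mapsto u_g^\gamma|_{\partial\Omega}$. We write $\|\cdot\|_*$ for the operator norm from $H^{-1/2}_\diamond(\partial\Omega)$ to $H^{1/2}_\diamond(\partial\Omega)$ and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm on $L^2_\diamond(\partial\Omega)$. Both are finite for ND maps \cite[Theorem~A.2]{GH22}. For real currents, the weak formulation gives
\begin{equation}\label{eq:aless}
\big\langle(\Lambda(\gamma_1)-\Lambda(\gamma_2))g,g'\big\rangle=-\int_\Omega(\gamma_1-\gamma_2)\nabla u_g^{\gamma_1}\cdot\nabla u_{g'}^{\gamma_2}\,\di V.
\end{equation}

A {\em mesh} is a finite or countable family of disjoint open subsets of $\Omega$, called cells, that cover $\Omega$ up to a null set and are images of open squares (of any sizes) under uniformly bi-Lipschitz maps. It is {\em $M$-graded} if the bi-Lipschitz constants are at most $M$ and every cell $Q$ satisfies
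\begin{equation}\label{eq:graded}
\dist(Q,\partial\Omega)\le M\diam Q.
\end{equation}
For example, dividing each square in a Whitney decomposition of $\Omega$ into $4^j$ equal squares gives an infinite graded mesh for any $j$.

Let $K,M>1$. A pair of conductivities $\gamma_1,\gamma_2$ with values in $[K^{-1},K]$ is called {\em admissible} if one of the following holds:
\begin{itemize}
\item[(a)] both are locally Lipschitz and satisfy $d\,|\nabla\gamma_j|\le M$;
\item[(b)] both are constant on each cell of the same $M$-graded mesh.
\end{itemize}
In case (b), gradients of conductivities are taken cell by cell and thus vanish.

\begin{theorem}\label{thm:main}
Let $2\le p\le\infty$ with $p>K$, and let $\varepsilon>0$. There is $C=C(\Omega,K,M,p,\varepsilon)$ such that every admissible pair satisfies
\[
\|\gamma_1-\gamma_2\|_{L^p(\Omega)}\le C\,\|\Lambda(\gamma_1)-\Lambda(\gamma_2)\|_{\HS}^{2/p}\,\|\Lambda(\gamma_1)-\Lambda(\gamma_2)\|_*^{1-2/p}+\varepsilon\,\|d\,\nabla(\gamma_1-\gamma_2)\|_{L^p(\Omega)}.
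\]
\end{theorem}

Unlike in a conditional stability estimate, the last term involves only the {\em difference} of the conductivities. It can therefore be absorbed on any linear space with an inverse inequality $\|d\,\nabla\eta\|_{L^p(\Omega)}\le C\|\eta\|_{L^p(\Omega)}$.

\begin{corollary}\label{cor:lip}
Let $n\in\N$, and let $W$ be one of the following spaces of real functions on $\Omega$:
\begin{itemize}
\item[(i)] the solutions of $\Delta^n\eta=0$;
\item[(ii)] the continuous functions that are polynomials of degree at most $n$ on each cell of an $M$-graded mesh;
\item[(iii)] the functions that are constant on each cell of an $M$-graded mesh.
\end{itemize}
Then all $\gamma_1,\gamma_2\in W$ with values in $[K^{-1},K]$ satisfy
\begin{equation}\label{eq:lipinf}
\|\gamma_1-\gamma_2\|_{L^\infty(\Omega)}\le C\,\|\Lambda(\gamma_1)-\Lambda(\gamma_2)\|_*,
\end{equation}
and, if $K<2$, also
\begin{equation}\label{eq:liptwo}
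\|\gamma_1-\gamma_2\|_{L^2(\Omega)}\le C\,\|\Lambda(\gamma_1)-\Lambda(\gamma_2)\|_{\HS}.
\end{equation}
The constant depends only on $\Omega$, $K$, $n$ and $M$. Conversely, if \eqref{eq:lipinf} or \eqref{eq:liptwo} holds for all piecewise constant conductivities with values in $[K^{-1},K]$ on some mesh, then that mesh is graded.
\end{corollary}

By scaling, $K<2$ means that the ratio of the upper and lower bounds for the conductivities is below four. We do not know whether \eqref{eq:liptwo} holds without this restriction. The constants come from a compactness argument and are not explicit.

According to \cite[Theorem~2.1]{BHH}, the derivative $F=D\Lambda(1)$ satisfies
\begin{equation}\label{eq:BHH}
\|F\eta\|_{\HS}\le C\|\eta\|_{L^2(\Omega)}.
\end{equation}
Together with Corollary~\ref{cor:lip}, this yields an error bound for one-step linearization that needs no further regularization.

\begin{corollary}\label{cor:onestep}
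Let $W$ be as in Corollary~\ref{cor:lip} and $X$ the closure of $W\cap L^\infty(\Omega)$ in $L^2(\Omega)$. For each Hilbert--Schmidt operator $Y$, there is a unique minimizer $\widehat\eta$ of $\|F\xi-Y\|_{\HS}$ over $\xi\in X$. If $\gamma=1+\eta$ is any measurable conductivity with values in $[K^{-1},K]$, then
\[
\|\widehat\eta-\eta\|_{L^2(\Omega)}\le C\Big(\inf_{\xi\in X}\|\eta-\xi\|_{L^2(\Omega)}+\|\eta\|_{L^4(\Omega)}^2+\|Y-\Lambda(\gamma)+\Lambda(1)\|_{\HS}\Big),
\]
where $C$ depends only on $\Omega$, $K$, $n$ and $M$.
\end{corollary}

The proof of Theorem~\ref{thm:main} proceeds as follows. M\"obius maps move any point of $D$ to the origin, and the transformed conductivities form a precompact family in $L^1(D)$. This reduces the theorem to the uniqueness result of \cite{AP} and to the injectivity of the linearization at conductivities that may oscillate on all scales near the boundary, for perturbations that may be unbounded. Section~\ref{sec:weighted} derives estimates with exponential weights for such conductivities. Section~\ref{sec:local} deduces that an invisible perturbation changes the potentials by a {\em local} operator, and Section~\ref{sec:inj} shows that the perturbation must then vanish. The reduction itself is carried out in Section~\ref{sec:disk}.

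Several ingredients have precedents. The Beltrami formulation and the principle of subexponential growth are from \cite{AP}. Deriving Lipschitz stability from the injectivity of a map and of its derivative is standard in finite dimensions \cite{Bourgeois,AAS}. The correspondence between solutions with equal boundary data has been exploited for smooth anisotropic problems; cf.~\cite{LLS,OpenAI}. Section~\ref{sec:inj} is in the spirit of Peetre's characterization of differential operators \cite{Peetre}, and the use of M\"obius maps and the Berezin transform is borrowed from the theory of Bergman spaces \cite{HKZ}.

\section{Weighted estimates for the conductivity equation in the unit disk}
\label{sec:weighted}

Until Section~\ref{sec:general}, let $\Omega=D$ and let all conductivities take values in $[K^{-1},K]$. Fix $K<s<\infty$ and put
\[
\kappa=\frac{K-1}{K+1},\qquad q=\frac{2s}{s+1},\qquad q'=\frac{2s}{s-1}.
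\]
Then $1+\kappa<q<2<q'<1+1/\kappa$ and $1/s+1/q'=1/q$. For $f=u+\I v$ with real $u$ and $v$, define the real-linear operator
\[
Lf=\gamma\nabla u+\I\nabla v=(1+\gamma)\big(\db f-\mu\,\overline{\partial f}\big),\qquad \mu=\frac{1-\gamma}{1+\gamma},\quad|\mu|\le\kappa.
\]
On a disk, $\nabla\cdot(\gamma\nabla u)=0$ if and only if $L(u+\I v)=0$ for some real $v$. A {\em solution} on an open set $O\subset D$ means $f\in W^{1,q'}_{\loc}(O)$ with $Lf=0$. A {\em global solution} is a solution that belongs to $W^{1,q'}(D)$.

Let us recall a theorem of Astala, Iwaniec and Saksman \cite{AIS}; see also \cite[Chapter~14]{AIM}.

\begin{theorem}\label{thm:AIS}
Let $1+\kappa<t<1+1/\kappa$, let $\nu$ be measurable with $|\nu|\le\kappa$, and let $\mathcal S$ be the Beurling transform. Then $I-\nu\mathcal S$ is invertible on $L^t(\C)$, and the norm of the inverse is bounded in terms of $t$ and $\kappa$.
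\end{theorem}

For such $t$ and a compactly supported $g\in H^1(\C)$, it follows that
\begin{equation}\label{eq:AIS}
|\db g|\le\kappa|\partial g|+b\quad\Longrightarrow\quad\|\nabla g\|_{L^t(\C)}\le C\|b\|_{L^t(\C)}.
\end{equation}
Indeed, $(I-\nu\mathcal S)\db g=b'$ with compactly supported $\nu$ and $b'$ such that $|\nu|\le\kappa$ and $|b'|\le b$. The $L^t$ solution of this equation has compact support, so it equals $\db g$ by uniqueness in $L^{\min\{t,2\}}$.

\begin{lemma}\label{lem:neumann}
If $S\in L^{q'}(D)$ and a real $u\in H^1(D)$ satisfy $\int_D(\gamma\nabla u-S)\cdot\nabla w\,\di V=0$ for all real $w\in H^1(D)$, then $\|\nabla u\|_{q'}\le C\|S\|_{q'}$ with $C=C(K,s)$.
\end{lemma}

\begin{proof}
There is a real $v\in H^1_0(D)$ with $S-\gamma\nabla u=\I\nabla v$, so $f=u+\I v$ is real on $\partial D$ and $Lf=S$. Take $u$ to be mean-free. The energy estimate and the Sobolev embedding give $\|f\|_{q'}\le C\|S\|_2$. Extend $f$ by $f(z)=\overline{f(1/\bar z)}$, multiply by a cutoff function that equals one on $D$, and apply \eqref{eq:AIS}.
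\end{proof}

For $\rho\ge4$, let $A(\rho)$ be the smallest constant $A\ge1$ such that
\begin{equation}\label{eq:carleman}
\|\e^{-\ell}h\|_q+\|\e^{-\ell}\nabla h\|_q\le A\,\|\e^{-\ell}Lh\|_q
\end{equation}
for all $h\in W_0^{1,q}(D)$ and all real affine functions $\ell$ with $|\nabla\ell|\le\rho$.

\begin{lemma}\label{lem:carleman}
If $\gamma$ is locally Lipschitz on an open set $O\subset D$ of full measure, then $A(\rho)$ is finite and $\log A(\rho)=o(\rho)$ as $\rho\to\infty$. If $O=D$ and
\begin{equation}\label{eq:hyplip}
(1-|z|^2)|\nabla\gamma|\le2M,
\end{equation}
then $A(\rho)\le\rho^{C}$ with $C=C(K,M,s)$.
\end{lemma}

\begin{proof}
We may assume that $h\in C_c^\infty(D)$ and $\ell=\re(kz)$ with $|k|\le\rho$. Take $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$, and set $\tilde\mu=\chi\mu$, $g=h-\tilde\mu\bar h$ and $S=Lh/(1+\gamma)$. Then $|g|$ and $|h|$ are comparable, and
\[
\db g=(\mu-\tilde\mu)\overline{\partial h}+S-\bar h\,\db\tilde\mu,\qquad
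\partial g=(1-\mu\tilde\mu)\partial h-\tilde\mu\bar S-\bar h\,\partial\tilde\mu.
\]
Since $|\mu-\tilde\mu|\le\kappa(1-\mu\tilde\mu)$, we can write
\[
\db g=\nu\,\partial g+\beta g+S',\qquad|\nu|\le\kappa\mathbf 1_{\{\chi<1\}},\quad|\beta|\le C|\nabla\tilde\mu|,\quad|S'|\le2|S|.
\]
The functions $\nu$ and $\beta$ depend on $h$, but only these bounds will be used.

We next solve $\db\psi-\nu\,\partial\psi=k\nu+\beta$ in $D$ for $\psi=w+\I\tilde w$. Let $J$ be the symmetric real-linear map $Z\mapsto\nu\bar Z$. The equation is equivalent to
\[
-\I\nabla\tilde w=\sigma\nabla w-X,\qquad\sigma=(I+J)^{-1}(I-J),\quad X=2(I+J)^{-1}(k\nu+\beta),
\]
where $\sigma$ is symmetric with eigenvalues in $[K^{-1},K]$. We thus choose $w\in H_0^1(D)$ to solve $\nabla\cdot(\sigma\nabla w)=\nabla\cdot X$, which guarantees the existence of $\tilde w\in H^1(D)$. By \cite[Theorem~8.16]{GT},
\begin{equation}\label{eq:wbound}
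\|w\|_\infty\le C\|X\|_4\le C\rho\,|\{\chi<1\}|^{1/4}+C\|\nabla\tilde\mu\|_4.
\end{equation}

The function $g_0=g\,\e^{-kz-\psi}\in H^1(D)$ has compact support and satisfies $\db g_0-\nu\,\partial g_0=\e^{-kz-\psi}S'$. Hence \eqref{eq:AIS} and the Poincar\'e inequality give $\|\e^{-\ell}h\|_q\le C\e^{2\|w\|_\infty}\|\e^{-\ell}S\|_q$. Moreover, $h_0=\e^{-kz}h$ satisfies $|\db h_0|\le\kappa|\partial h_0|+\rho|h_0|+\e^{-\ell}|S|$. A second application of \eqref{eq:AIS} therefore proves \eqref{eq:carleman} for our $h$ with the constant $C\rho\,\e^{2\|w\|_\infty}$. As the measure of $\{\chi<1\}$ can be made arbitrarily small, the first claim follows from \eqref{eq:wbound}.

Now assume \eqref{eq:hyplip}. Choose $\chi=0$ for $d\le1/\rho$ and $\chi=1$ for $d\ge2/\rho$, with $|\nabla\chi|\le C\rho$. Then $|X|\le C\min\{\rho,1/d\}$. By a dyadic splitting, $X$ is a sum of at most $C\log\rho$ fields $X_t$, each supported in a layer $\{d\le t\}$ and bounded by $C/t$. Let $w_t\in H_0^1(D)$ be the corresponding solutions. They are continuous on $\overline D$, and by the maximum principle $|w_t|$ attains its maximum at a point with $d\le t$. The boundary H\"older estimate \cite[Theorem~8.27]{GT}, rescaled to a disk of radius $R\ge2t$ around the nearest boundary point, yields
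\[
\|w_t\|_\infty\le C(t/R)^{c}\big(\|w_t\|_\infty+R\|X_t\|_\infty\big),
\]
where $c$ and $C$ depend only on $K$. Taking $R$ to be a large fixed multiple of $t$ gives $\|w_t\|_\infty\le C$. Thus $\|w\|_\infty\le C\log\rho$, which proves the second claim.
\end{proof}

\section{Locality of the linearized potentials}
\label{sec:local}

In this section, $\gamma$ is locally Lipschitz on an open set of full measure, and $\eta\in L^s(D;\R)$ is {\em invisible} in the sense that
\begin{equation}\label{eq:invisible}
\int_D\eta\,\nabla\re f\cdot\nabla\re f'\,\di V=0\qquad\text{for all global solutions }f,f'.
\end{equation}
Unless stated otherwise, constants depend only on $K$ and $s$.

\begin{lemma}\label{lem:dual}
{\rm(i)} If $S\in L^{q'}(D)$ and $\ell$ is real and affine with $|\nabla\ell|\le\rho$, there is $R\in W^{1,q'}(D)$ such that $LR=S$ and $\|\e^{-\ell}\nabla R\|_{q'}\le CA(\rho)\|\e^{-\ell}S\|_{q'}$.

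{\rm(ii)} For every global solution $f$, there is a unique $Tf\in W_0^{1,q}(D)$ with
\begin{equation}\label{eq:T}
L(Tf)=-\eta\,\nabla\re f.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:carleman} for $-\ell$, the functional $Lh\mapsto\int_DS\cdot\nabla\re h\,\di V$, $h\in W_0^{1,q}(D)$, is bounded by $A(\rho)\|\e^{-\ell}S\|_{q'}\|\e^{\ell}Lh\|_q$. The Hahn--Banach theorem represents it as $\int_DLh\cdot E\,\di V$ with $\|\e^{-\ell}E\|_{q'}\le A(\rho)\|\e^{-\ell}S\|_{q'}$. Imaginary test functions $h$ show that $E$ is curl-free, so $E=\nabla u$. Real ones show that $S-\gamma\nabla u$ is divergence-free, so it equals some $\I\nabla v$. Then $R=u+\I v$ proves (i).

The range of $L:W_0^{1,q}(D)\to L^q(D)$ is closed and $L$ is injective, again by \eqref{eq:carleman}. The same choices of $h$ show that every element of the annihilator of the range is $\nabla\re f'$ for a global solution $f'$. Hence (ii) follows from \eqref{eq:invisible}.
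\end{proof}

The real-linear operator $T$ gives the first-order change in the potential and in its stream function. By \eqref{eq:carleman}, it is bounded with respect to affine exponential weights. Splitting a solution into pieces extends this to Gaussian weights.

\begin{lemma}\label{lem:gauss}
Let $a\in D$, $n\in\N$ and $\varphi_n(z)=n|z-a|^2$.

{\rm(i)} If $S\in L^{q'}(D)$, there is $R\in W^{1,q'}(D)$ such that $LR=S$ and
\[
\|\e^{-\varphi_n}\nabla R\|_{q'}\le Cn^2A(4n)\|\e^{-\varphi_n}S\|_{q'}.
\]

{\rm(ii)} Every global solution $f$ satisfies
\[
\|\e^{-\varphi_n}Tf\|_q+\|\e^{-\varphi_n}\nabla Tf\|_q\le Cn^3A(4n)^2\|\eta\|_s\|\e^{-\varphi_n}\nabla f\|_{q'}.
\]
\end{lemma}

\begin{proof}
Take a smooth partition of unity $\{\theta_i\}$ on $\overline D$ with at most $Cn^2$ members, such that $\theta_i$ is supported in $B(z_i,1/n)$ with $z_i\in D$, $|\nabla\theta_i|\le Cn$, and each support meets boundedly many others. The function $\ell_i=\varphi_n-n|z-z_i|^2$ is affine with $|\nabla\ell_i|\le4n$. We have $\ell_i\le\varphi_n$ everywhere and $\varphi_n\le\ell_i+1$ on the support of $\theta_i$. Applying Lemma~\ref{lem:dual}(i) to $\theta_iS$ and $\ell_i$ and summing proves (i).

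For (ii), we may assume $f(a)=0$ because $T$ annihilates constants. Morrey's inequality holds with a uniform constant on the convex sets $D\cap B(a,|z-a|)$, and hence
\[
|f(z)|\le C\e^{\varphi_n(z)}\|\e^{-\varphi_n}\nabla f\|_{q'},\qquad z\in D.
\]
Define $S_{ij}=\theta_jL(\theta_if)-\theta_iL(\theta_jf)$. Then $S_{ij}=-S_{ji}$, $|S_{ij}|\le Cn|f|$ and $\sum_jS_{ij}=L(\theta_if)$. Moreover, $S_{ij}$ is supported in the intersection of the supports of $\theta_i$ and $\theta_j$. If this is nonempty, then $|\ell_i-\ell_j|\le8$ on $D$. Lemma~\ref{lem:dual}(i) therefore provides $R_{ij}=-R_{ji}$, equal to zero if $S_{ij}=0$, with
\[
LR_{ij}=S_{ij},\qquad\|\e^{-\ell_i}\nabla R_{ij}\|_{q'}\le CnA(4n)\|\e^{-\varphi_n}\nabla f\|_{q'}.
\]
The functions $g_i=\theta_if-\sum_jR_{ij}$ are global solutions, they sum to $f$, and $\|\e^{-\ell_i}\nabla g_i\|_{q'}$ obeys the same bound. Apply \eqref{eq:carleman} to $Tg_i$ and $\ell_i$, use \eqref{eq:T}, H\"older's inequality and $\ell_i\le\varphi_n$, and sum over $i$.
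\end{proof}

\begin{proposition}\label{prop:local}
The operator $T$ extends to solutions $f$ on any open set $O\subset D$. The extension is real-linear, commutes with restrictions, satisfies \eqref{eq:T}, and obeys
\begin{equation}\label{eq:local}
\|Tf\|_{W^{1,q}(B(a,r/2))}\le\Gamma(r)\,\|\eta\|_s\,\|\nabla f\|_{L^{q'}(B(a,2r))}\qquad\text{if }B(a,2r)\Subset O.
\end{equation}
Here $\Gamma(r)<\infty$ is independent of $a$, $O$ and $f$. Under \eqref{eq:hyplip}, $\Gamma(r)\le r^{-C}$ with $C=C(K,M,s)$.
\end{proposition}

\begin{proof}
Normalize $f(a)=0$. Let $\chi\in C_c^\infty(B(a,2r))$ be a real cutoff function that equals one on $B(a,r)$, with $|\nabla\chi|\le C/r$. By Morrey's inequality, $\|\nabla(\chi f)\|_{q'}\le C\|\nabla f\|_{L^{q'}(B(a,2r))}$. Since $L(\chi f)$ vanishes on $B(a,r)$, Lemma~\ref{lem:gauss}(i) gives $R_n$ such that $LR_n=L(\chi f)$ and
\[
\|\e^{-\varphi_n}\nabla R_n\|_{q'}\le Cn^2A(4n)\,\e^{-nr^2}\|\nabla f\|_{L^{q'}(B(a,2r))}.
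\]
On $B(a,r/2)$ we have $\varphi_n\le nr^2/4$. By Lemma~\ref{lem:carleman}, the global solutions $f_n=\chi f-R_n$ thus satisfy $\nabla f_n\to\nabla f$ in $L^{q'}(B(a,r/2))$.

Apply Lemma~\ref{lem:gauss}(ii) to $f_1$ and to $f_{n+1}-f_n=R_n-R_{n+1}$, noting that $0\le\varphi_{n+1}-\varphi_n\le4$. It follows that $Tf_n$ converges in $W^{1,q}(B(a,r/2))$ to a function that satisfies \eqref{eq:T} and the bound \eqref{eq:local} with
\[
\Gamma(r)=C\sum_{n=1}^\infty n^5A(4n+4)^3\,\e^{-3nr^2/4}.
\]
As $r<1/2$, the claims on $\Gamma$ follow from Lemma~\ref{lem:carleman}.

If $f$ is a global solution, then $f-f_n=(1-\chi)f+R_n$ satisfies $\|\e^{-\varphi_n}\nabla(f-f_n)\|_{q'}\le\e^{-nr^2+o(n)}$. By Lemma~\ref{lem:gauss}(ii), the limit of $Tf_n$ is then the original $Tf$. This proves \eqref{eq:local} for global solutions. For a general $f$, apply that estimate on small disks to the difference of the approximating sequences of two overlapping disks. It shows that the two limits agree on the overlap, and so the limits define the desired extension.
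\end{proof}

\section{Injectivity of the linearized forward map}
\label{sec:inj}

For $a\in D$, let $\phi_a(z)=(z+a)/(1+\bar az)$. The quantity
\[
[\eta]=|\eta|+(1-|z|^2)|\nabla\eta|
\]
satisfies $[\eta\circ\phi_a]=[\eta]\circ\phi_a$, and \eqref{eq:hyplip} is likewise invariant. A change of variables gives
\begin{equation}\label{eq:berezin}
\|g\circ\ph_a\|_1=\int_D\frac{(1-|a|^2)^2}{|1-\bar az|^4}\,|g(z)|\,\di V(z).
\end{equation}

\begin{proposition}\label{prop:inj}
Let $\eta\in L^s(D;\R)$ satisfy \eqref{eq:invisible}. Then $\eta=0$ in both of the following cases:
\begin{itemize}
\item[(a)] $\gamma$ is locally Lipschitz and satisfies \eqref{eq:hyplip}, $\eta\in W^{1,s}_{\loc}(D)$, and $[\eta]\in L^s(D)$;
\item[(b)] $\gamma$ and $\eta$ are locally constant on an open set of full measure.
\end{itemize}
\end{proposition}

\begin{proof}[Proof in case {\rm(b)}]
Suppose $\gamma$ and $\eta$ are constant on $B(a,2r)\subset D$. On this disk, $f=u+\I v$ is a solution exactly when $H=\gamma u+\I v$ is holomorphic. Write $Tf=\dot u+\I\dot v$. By \eqref{eq:T}, the function $\mathcal TH=\gamma\dot u+\eta u+\I\dot v$ is holomorphic as well. The conjugate-linear part of $\mathcal T$,
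\[
\mathcal AH=\tfrac12\big(\mathcal TH+\I\,\mathcal T(\I H)\big),
\]
satisfies $\mathcal A1=\eta/(2\gamma)$ because $T$ annihilates constants. By \eqref{eq:local}, Cauchy's estimates and the mean value property,
\[
|\mathcal AH(z)|\le C\sup_{B(z,r/2)}|H|\qquad\text{for }|z-a|=r,
\]
with $C$ independent of $H$ and $z$. With $h_j=\mathcal A\big((\,\cdot-a)^j\big)$, the choice $H=(\,\cdot-z)^n$ gives
\[
\bigg|\sum_{j=0}^n\binom nj(-1)^j(\bar z-\bar a)^j\,h_{n-j}(z)\bigg|\le C(r/2)^n\qquad\text{for }|z-a|=r.
\]
Multiply the sum by $(z-a)^n$ and average over the circle. As each $h_j$ is holomorphic, only the term $j=n$ remains, and we obtain $r^{2n}|h_0(a)|\le Cr^n(r/2)^n$. Letting $n\to\infty$ shows that $\eta(a)=2\gamma h_0(a)=0$.
\end{proof}

\begin{proof}[Proof in case {\rm(a)}]
Suppose $\eta\ne0$. We show that $T$ has finite positive order, and that its leading coefficient is holomorphic and vanishes at the boundary.

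{\em Step 1: reduction to a Vekua equation.} For a solution $f=u+\I v$ with $Tf=\dot u+\I\dot v$, now define
\[
U=\gamma^{1/2}u+\I\gamma^{-1/2}v,\qquad\mathcal TU=\gamma^{1/2}\dot u+\I\gamma^{-1/2}\dot v,\qquad\beta=\tfrac12\db\log\gamma.
\]
The equations $Lf=0$ and \eqref{eq:T} become
\begin{equation}\label{eq:vekua}
\db U=\beta\overline U,\qquad\db(\mathcal TU)=\beta\,\overline{\mathcal TU}-\frac{\eta}{2\gamma}\big(\overline{\partial U}-\beta U\big).
\end{equation}
For the rest of the proof, $U$ too is called a solution, and estimates are uniform for $a$ in compact subsets of $D$ and small $r$.

Since $\beta$ is locally bounded, $\|\nabla U\|_{L^t(B(a,r/2))}\le C_tr^{-1}\sup_{B(a,r)}|U|$ for every finite $t$. By the Sobolev embeddings, $\eta\in L^{2s}_{\loc}$ and $W^{1,q}_{\loc}\subset L^{2s}_{\loc}$. Thus $\db(\mathcal TU)\in L^{s+1}_{\loc}$, where $s+1>2$. The Cauchy--Pompeiu formula and \eqref{eq:local} show that $\mathcal TU$ is continuous and
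\begin{equation}\label{eq:finite}
|\mathcal TU(a)|\le C\,\|[\eta]\|_s\,r^{-N}\sup_{B(a,r)}|U|.
\end{equation}
The exponent $N$ depends only on $K$, $M$ and $s$. For $a=0$ and $r\le1/2$, so does $C$.

We use two forms of the similarity principle of Bers and Vekua \cite{Vekua}. Let $\mathcal Cg$ be the Cauchy transform of $g\mathbf 1_{B(a,r)}$ minus its value at $a$, so that $\db\,\mathcal Cg=g$ on $B(a,r)$ and $|\mathcal Cg|\le4r\sup|g|$.
\begin{itemize}
\item[(S1)] Each solution on $B(a,r)$ is $U=H\e^\omega$ with $H$ holomorphic, $\omega(a)=0$ and $|\omega|\le Cr$. Indeed, take $\omega=\mathcal C(\beta\overline U/U)$, with the quotient set to zero where $U=0$. In particular, $U$ has an order and a leading coefficient at $a$, namely those of $H$.
\item[(S2)] If $12r\sup_{B(a,r)}|\beta|\le1$ and $H\not\equiv0$ is holomorphic, then $E=1+\mathcal C(\beta\overline E\,\overline H/H)$ is solved by a Neumann series. The product $HE$ is a solution on $B(a,r)$, $E(a)=1$ and $|E-1|\le1/2$. Moreover, $E$ is bounded in $C^{0,1/2}$ and in every $W^{1,t}$, $t<\infty$, independently of $H$.
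\end{itemize}

{\em Step 2: the leading coefficient.} A nonconstant solution $f$ on a disk is quasiregular, so $\nabla u\ne0$ almost everywhere \cite{AIM}. Hence $\mathcal T\ne0$ by \eqref{eq:T}. On the other hand, \eqref{eq:finite} shows that $\mathcal TU(a)=0$ if the order of $U$ at $a$ exceeds $N$. There is thus a largest integer $m$ such that $\mathcal TU(a)\ne0$ for some $a\in D$ and some solution $U$ of order $m$ at $a$. We have $m\ge1$, since subtracting $f(a)$ from $f$ does not change $Tf$. By the maximality of $m$, real-linearity and (S2), there are functions $b_+,b_-$ on $D$, not both identically zero, such that
\begin{equation}\label{eq:lead}
U=\zeta(z-a)^m+o(|z-a|^m)\quad\Longrightarrow\quad\mathcal TU(a)=b_+(a)\zeta+b_-(a)\bar\zeta.
\end{equation}

Let $Z_{j,\zeta}$ be the solution given by (S2) for $H=\zeta(z-a)^j$ on a disk around $a$ of a fixed small radius, with $Z_{j,0}=0$. By \eqref{eq:finite}, $|\mathcal TZ_{j,\zeta}(a)|\le C|\zeta|$, and in particular $b_\pm$ are locally bounded. We claim that every solution with $|U|\le1$ on $B(a,r)$ satisfies
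\begin{equation}\label{eq:expansion}
\mathcal TU(a)=b_+(a)\zeta+b_-(a)\bar\zeta+O(r^{1/2-m}),\qquad
\zeta=\frac1{2\pi\I}\oint_{|z-a|=r/2}\frac{U(z)\,\di z}{(z-a)^{m+1}}.
\end{equation}
Set $U_0=U$ and $U_{j+1}=U_j-Z_{j,\zeta_j}$, where $U_j=\zeta_j(z-a)^j+o(|z-a|^j)$. By (S1) and Cauchy's estimate, inductively $|U_j|\le C$ on $B(a,r)$ and $|\zeta_j|\le Cr^{-j}$ for $j\le m$. As $\mathcal TU_{m+1}(a)=0$,
\[
\mathcal TU(a)=b_+(a)\zeta_m+b_-(a)\bar\zeta_m+O(r^{1-m}).
\]
On $B(a,r)$, the function $U-U_m$ is within $O(r^{1/2})$ of a polynomial in $z$ of degree less than $m$, by (S2). By (S1), $U_m$ is within $O(r)$ of a holomorphic function whose $m$th Taylor coefficient at $a$ is $\zeta_m$. Hence $\zeta_m=\zeta+O(r^{1/2-m})$, which proves \eqref{eq:expansion}.

{\em Step 3: $b_-=0$ and $b_+$ is holomorphic.} Fix a small disk $B\Subset D$. For $k>0$ and $\tau\in\{1,\I\}$, (S2) gives a solution $U_k=\e^{kz}E_k$ on $B$ with $|E_k-\tau|\le1/2$. Put $\vartheta_k=\e^{k(\bar z-z)}$ and $\sigma_k=k^{-m}\e^{-kz}\,\mathcal TU_k$. Applying \eqref{eq:expansion} with $r=1/k$ to positive multiples of $U_k$ yields
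\begin{equation}\label{eq:symbol}
m!\,\sigma_k=b_+E_k+b_-\vartheta_k\overline{E_k}+O(k^{-1/2})
\end{equation}
locally uniformly in $B$ as $k\to\infty$. In particular, $\sigma_k$ is locally uniformly bounded. By \eqref{eq:vekua},
\[
\db E_k=\vartheta_k\beta\overline{E_k},\qquad
\db\sigma_k=\vartheta_k\Big(\beta\overline{\sigma_k}-k^{1-m}\frac{\eta}{2\gamma}\overline{E_k}\Big)+O(k^{-1})\quad\text{in }L^{s+1}_{\loc}(B).
\]
The right-hand sides are bounded in $L^{s+1}_{\loc}(B)$. Along a sequence $k\to\infty$, we therefore have $E_k\to E^\tau$ and $\sigma_k\to\sigma^\tau$ locally uniformly for both $\tau$. By the Riemann--Lebesgue lemma, the right-hand sides then tend to zero as distributions, so $E^\tau$ and $\sigma^\tau$ are holomorphic.

Since $|E^\tau-\tau|\le1/2$, the values of $E^1$ and $E^{\I}$ are linearly independent over $\R$ at each point. The two equations \eqref{eq:symbol} can thus be solved for $b_+$ and $b_-\vartheta_k$. It follows that $b_-\vartheta_k$ converges pointwise to a continuous function, whose modulus is $|b_-|$. If it were nonzero somewhere, $\vartheta_k$ would converge pointwise to a unimodular function on an open set. This contradicts the weak convergence of $\vartheta_k$ to zero. Hence $b_-=0$, and $b_+=m!\,\sigma^1/E^1$ is holomorphic on $B$. As $B$ was arbitrary, both statements hold on $D$.

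{\em Step 4: $b_+=0$.} The pair $\gamma\circ\phi_a$, $\eta\circ\phi_a$ satisfies the assumptions with the same $K$ and $M$. Since \eqref{eq:T} is conformally invariant, its operator $T$ sends $f\circ\phi_a$ to $(Tf)\circ\phi_a$. This holds for global solutions by uniqueness, and for local ones by approximation. Use (S2) for the transformed pair, on a disk around the origin whose radius depends only on $K$ and $M$, to get a solution with $U\circ\phi_a=z^mE$. The leading coefficient of $U$ at $a$ is $(1-|a|^2)^{-m}$. Thus \eqref{eq:lead}, together with \eqref{eq:finite} for the transformed pair at the origin, gives
\[
|b_+(a)|\le C(1-|a|)^m\,\|[\eta]\circ\phi_a\|_s
\]
with $C$ independent of $a\in D$. The integral of $|1-\bar az|^{-4}$ over the circle $|a|=1-t$ is at most $Ct^{-3}$. By \eqref{eq:berezin},
\[
\int_{|a|=1-t}|b_+(a)|^s\,|\di a|\le C\,t^{ms-1}\|[\eta]\|_s^s\longrightarrow0\qquad\text{as }t\to0,
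\]
because $ms>1$. Cauchy's formula now shows that $b_+=0$, contradicting Step~2.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for the unit disk}
\label{sec:disk}

Let us first record two properties of an $M$-graded mesh, valid in any $\Omega$. Let $\Sigma$ be the complement of the cells in $\Omega$, and put $B_x=B(x,d(x)/2)$. If a cell $Q$ contains a point $y\in B_x$, then $d(x)/2\le(M+1)\diam Q$ by \eqref{eq:graded}. As $Q$ is a bi-Lipschitz image of a square, $Q\cap B(y,d(x)/2)$ contains a disk of radius $c\,d(x)$. In particular, only boundedly many cells meet $B_x$. Their boundaries cover $\Sigma\cap B_x$, and consequently
\begin{equation}\label{eq:skeleton}
\Sigma\cap B_x\ \text{ is covered by }\ C\,d(x)/t\ \text{ disks of radius }t,\qquad0<t\le d(x).
\end{equation}
Taking $y=x$ and using the equivalence of norms on polynomials, we also get
\begin{equation}\label{eq:inverse}
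|\eta(x)|+d(x)|\nabla\eta(x)|\le\frac{C}{d(x)^2}\int_{B_x}|\eta|\,\di V,\qquad x\in\Omega\setminus\Sigma,
\end{equation}
whenever $\eta$ is a polynomial of bounded degree on each cell. The constants depend only on $M$ and the degree.

Return to $\Omega=D$. For an admissible pair and $a\in D$, write
\[
\eta=\gamma_1-\gamma_2,\qquad\eta_a=\eta\circ\phi_a,\qquad\Theta_a=\Lambda(\gamma_1\circ\phi_a)-\Lambda(\gamma_2\circ\phi_a).
\]
Let $e_j(r\e^{\I\theta})=(2\pi)^{-1/2}r^{|j|}\e^{\I j\theta}$ for $j\ne0$. The traces of these functions form an orthonormal basis of $L^2_\diamond(\partial D)$.

\begin{lemma}\label{lem:compact}
For every $\varepsilon>0$ there is $n=n(K,M,s,\varepsilon)\in\N$ such that
\begin{equation}\label{eq:compact}
\|\eta_a\|_1\le n\max_{0<|j|,|l|\le n}|\langle\Theta_ae_j,e_l\rangle|+\varepsilon\,\|[\eta_a]\|_s
\end{equation}
for all admissible pairs and all $a\in D$.
\end{lemma}

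\begin{proof}
Otherwise, for each $n$ there are an admissible pair and a point $a_n$ that violate \eqref{eq:compact}. Denote the conductivities composed with $\phi_{a_n}$ by $\gamma_{1,n},\gamma_{2,n}$, and set
\[
t_n=\|[\gamma_{1,n}-\gamma_{2,n}]\|_s\in(0,C],\qquad\xi_n=(\gamma_{1,n}-\gamma_{2,n})/t_n.
\]
Then $\|[\xi_n]\|_s=1$ and $\varepsilon\le\|\xi_n\|_1\le C$. By \eqref{eq:aless}, all real mean-free trigonometric polynomials $g,g'$ satisfy
\begin{equation}\label{eq:tozero}
\int_D\xi_n\,\nabla u_g^{\gamma_{1,n}}\cdot\nabla u_{g'}^{\gamma_{2,n}}\,\di V\longrightarrow0.
\end{equation}

Pass to a subsequence along which $t_n\to t_\infty$ and all pairs are of the same type. We claim that, along a further subsequence, $\gamma_{j,n}\to\gamma_{j,\infty}$ and $\xi_n\to\xi$ almost everywhere, where $\gamma_{j,\infty}$ and $\xi$ have the regularity required in Proposition~\ref{prop:inj}. For type (a), this follows from the invariance of \eqref{eq:hyplip} and the theorems of Arzel\`a--Ascoli and Rellich.

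For type (b), let $\Sigma_n$ be the complement of the cells of the $n$th mesh. We may assume that the compact sets $\phi_{a_n}^{-1}(\Sigma_n)\cup\partial D$ converge to a set $\Sigma_\infty$ in the Hausdorff metric. On $B(0,r)$ with $r<1$, the maps $\phi_a/(1-|a|)$ are uniformly bi-Lipschitz and $d\circ\phi_a$ is comparable to $1-|a|$. By \eqref{eq:skeleton}, the part of $B(0,r)$ within a small distance $t$ of $\phi_{a_n}^{-1}(\Sigma_n)$ thus has area at most $C_rt$. Hence $\Sigma_\infty$ is a null set. On each closed disk in $D\setminus\Sigma_\infty$, the functions $\gamma_{j,n}$ and $\xi_n$ are constant for large $n$, with bounded values. A diagonal argument proves the claim.

As $\xi_n$ is bounded in $L^s(D)$, it converges to $\xi$ weakly in $L^s(D)$ and strongly in $L^1(D)$. In particular, $\xi\ne0$.

For a real polynomial $v$ in two variables, the field $S=-\I\nabla v$ is divergence-free and has the normal component $g=\partial_\theta v$ on $\partial D$. Every real mean-free trigonometric polynomial arises in this way, so Lemma~\ref{lem:neumann} shows that $\nabla u_g^{\gamma_{j,\infty}}\in L^{q'}(D)$. Applying the lemma again with $S=(\gamma_{j,\infty}-\gamma_{j,n})\nabla u_g^{\gamma_{j,\infty}}$ gives $\nabla u_g^{\gamma_{j,n}}\to\nabla u_g^{\gamma_{j,\infty}}$ in $L^{q'}(D)$, by dominated convergence. Since $1/s+2/q'=1$, we can pass to the limit in \eqref{eq:tozero}:
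\begin{equation}\label{eq:limit}
\int_D\xi\,\nabla u_g^{\gamma_{1,\infty}}\cdot\nabla u_{g'}^{\gamma_{2,\infty}}\,\di V=0.
\end{equation}
As $\gamma_{1,\infty}-\gamma_{2,\infty}=t_\infty\xi$, the identity \eqref{eq:aless} gives $\Lambda(\gamma_{1,\infty})=\Lambda(\gamma_{2,\infty})$. By the theorem of Astala and P\"aiv\"arinta \cite{AP}, the ND map determines any measurable conductivity on $D$ that is bounded away from zero and infinity. Thus $\gamma_{1,\infty}=\gamma_{2,\infty}=:\gamma$.

Finally, let $u+\I v$ be a global solution for $\gamma$, so that $\gamma\nabla u=-\I\nabla v$. Approximating $v$ by polynomials in $W^{1,q'}(D)$ and using Lemma~\ref{lem:neumann} shows that $\nabla u$ is an $L^{q'}$ limit of fields $\nabla u_g^\gamma$ with trigonometric polynomials $g$. Hence \eqref{eq:limit} implies that $\xi$ satisfies \eqref{eq:invisible}. Proposition~\ref{prop:inj} gives $\xi=0$, which is a contradiction.
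\end{proof}

It remains to integrate \eqref{eq:compact} over $a$. Let $D_a=\phi_a(B(0,1/2))$. Then $z\in D_a$ if and only if $a\in D_z$. In that case $1-|a|$, $1-|z|$, $|1-\bar az|$ and $|D_z|^{1/2}$ are all comparable.

\begin{lemma}\label{lem:data}
For $n\in\N$ and $2\le p\le\infty$, the function $\delta_n(a)=\max_{0<|j|,|l|\le n}|\langle\Theta_ae_j,e_l\rangle|$ satisfies
\[
\|\delta_n\|_p\le C_n\|\Theta_0\|_{\HS}^{2/p}\,\|\Theta_0\|_*^{1-2/p}.
\]
\end{lemma}

\begin{proof}
Let $P_z$ be the Poisson kernel with pole $z$, and define
\[
G_a(z,w)=\big\langle\Theta_a(P_z-P_0),P_w-P_0\big\rangle=\sum_{j,l\ne0}\langle\Theta_ae_j,e_l\rangle\,\overline{e_j(z)}\,e_l(w).
\]
Harmonic measure and the Neumann problem are conformally invariant. Hence $G_a(z,w)$ and $G_0(\phi_a(z),\phi_a(w))$ have the same mixed derivatives $\nabla_z\nabla_w$. The gradients of the $e_j$ are orthogonal with respect to any radial weight, and
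\[
\int_{D_0}|\nabla e_j|^2\,\di V=|j|\,4^{-|j|},\qquad\int_D|\nabla e_j|^2(1-|z|^2)\,\di V=\frac{|j|}{|j|+1}.
\]
The first identity and the conformal invariance of the Dirichlet integral give
\[
\delta_n(a)^2\le C_n\iint_{D_a\times D_a}|\nabla_z\nabla_wG_0|^2\,\di V(z)\,\di V(w).
\]
Since $\|\nabla_zP_z\|_{H^{-1/2}(\partial D)}\le C/(1-|z|)$, we obtain $\|\delta_n\|_\infty\le C_n\|\Theta_0\|_*$. Moreover, $|D_z\cap D_w|\le C(1-|z|^2)(1-|w|^2)$. Fubini's theorem and the second identity thus yield
\[
\|\delta_n\|_2^2\le C_n\iint_{D\times D}|\nabla_z\nabla_wG_0|^2(1-|z|^2)(1-|w|^2)\,\di V(z)\,\di V(w)\le C_n\|\Theta_0\|_{\HS}^2.
\]
The remaining exponents follow from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Omega=D$]
Fix $s\in(K,p)$ and $\varepsilon_1>0$. There is $C_1=C_1(M,p,\varepsilon_1)$ such that
\[
\|\eta_a\|_{L^p(D_0)}\le C_1\|\eta_a\|_1+\varepsilon_1\|[\eta_a]\|_{L^p(D_0)}.
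\]
For type (a), this follows from the compactness of the embedding $W^{1,p}(D_0)\hookrightarrow L^p(D_0)$, and for type (b) from \eqref{eq:inverse} and \eqref{eq:berezin}. Lemma~\ref{lem:compact} with $\varepsilon_1/C_1$ in place of $\varepsilon$ now gives
\begin{equation}\label{eq:pointwise}
\|\eta_a\|_{L^p(D_0)}\le C_1n\,\delta_n(a)+\varepsilon_1\big(\|[\eta]\circ\phi_a\|_s+\|[\eta]\circ\phi_a\|_{L^p(D_0)}\big).
\end{equation}

Take the $L^p(D)$ norm with respect to $a$. By Fubini's theorem, the norm of $a\mapsto\|g\circ\phi_a\|_{L^p(D_0)}$ is comparable to $\|g\|_p$. The integral operator in \eqref{eq:berezin} is a multiple of the Berezin transform, which is bounded on $L^t(D)$ for $1<t\le\infty$ \cite[Chapter~2]{HKZ}. With $t=p/s$, this bounds the norm of $a\mapsto\|g\circ\phi_a\|_s$ by $C\|g\|_p$. Consequently,
\[
\|\eta\|_p\le C\|\delta_n\|_p+C_0\varepsilon_1\big(\|\eta\|_p+\|d\,\nabla\eta\|_p\big),
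\]
where $C_0$ depends only on $p$ and $s$. All terms are finite for an admissible pair. Choosing $\varepsilon_1$ small and applying Lemma~\ref{lem:data} finishes the proof.
\end{proof}

\begin{remark}
Consider piecewise constant conductivities on an $M$-graded mesh of $D$, and pick one point $a_Q$ in each cell $Q$. With $p=\infty$ and small $\varepsilon_1$, \eqref{eq:pointwise} gives $\|\gamma_1-\gamma_2\|_\infty\le C\sup_Q\delta_n(a_Q)$, where $C$ and $n$ depend only on $K$ and $M$. A fixed number of scalar measurements per cell thus suffices for the uniform stability.
\end{remark}

\section{Extension to \texorpdfstring{$C^{1,\alpha}$}{C1,a} domains and the proofs of the corollaries}
\label{sec:general}

Let $\Phi:D\to\Omega$ be a Riemann map. By the Kellogg--Warschawski theorem, it extends to a bi-Lipschitz $C^1$ map between the closures. Composition with $\Phi$ therefore preserves admissibility, up to a change of $M$ depending on $\Omega$. It also preserves the norms $\|\eta\|_{L^p}$ and $\|d\,\nabla\eta\|_{L^p}$ up to equivalence. The form \eqref{eq:aless} is unchanged if currents are transformed by $g\mapsto|\Phi'|\,(g\circ\Phi)$, which is an isomorphism both between the $L^2_\diamond$ spaces and between the $H^{-1/2}_\diamond$ spaces. Hence both data norms are also preserved up to equivalence; cf.~\cite[Section~2]{GH24}. This proves Theorem~\ref{thm:main} for a general $\Omega$.

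The proofs of the corollaries use the standard monotonicity inequalities (see, e.g., \cite[Lemma~3.1]{HU}). For a conductivity $\gamma=1+\eta$, they state that
\begin{equation}\label{eq:mono}
F\eta\le\Lambda(\gamma)-\Lambda(1)\le F(\eta/\gamma)
\end{equation}
as quadratic forms. Recall that $\|\cdot\|_*$ and $\|\cdot\|_{\HS}$ are monotone on nonnegative forms.

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
Case (iii) is Theorem~\ref{thm:main} for pairs of type (b), with $p=\infty$ and $p=2$. In cases (i) and (ii), the elements of $W$ are locally Lipschitz and satisfy \eqref{eq:inverse} almost everywhere. For (i), this is the rescaled interior estimate for the elliptic operator $\Delta^n$. The Hardy--Littlewood maximal theorem gives
\[
\|d\,\nabla\eta\|_{L^p(\Omega)}\le C_2\|\eta\|_{L^p(\Omega)},\qquad\eta\in W,\quad p\in\{2,\infty\},
\]
with $C_2=C_2(n,M)\ge1$. Thus $\gamma_1,\gamma_2$ form an admissible pair of type (a) with the constant $C_2K$. Theorem~\ref{thm:main} with $\varepsilon=1/(2C_2)$ yields \eqref{eq:lipinf} and \eqref{eq:liptwo}.

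For the converse, we may assume $\Omega=D$. Take $\gamma_1=1+(K-1)\mathbf 1_Q$ and $\gamma_2=1$ for a cell $Q$ at a positive distance from $\partial D$. By \eqref{eq:mono}, $0\le\Lambda(\gamma_2)-\Lambda(\gamma_1)\le-(K-1)F\mathbf 1_Q$. Harmonic functions satisfy $|\nabla u|\le C\|\nabla u\|_2/d$, and the potentials $e_j/|j|$ of the Fourier currents satisfy $\sum_j|\nabla e_j|^2/j^2\le C/d$. Therefore,
\[
\|F\mathbf 1_Q\|_*\le\frac{C|Q|}{\dist(Q,\partial D)^2},\qquad
\|F\mathbf 1_Q\|_{\HS}\le\operatorname{tr}(-F\mathbf 1_Q)\le\frac{C|Q|}{\dist(Q,\partial D)}.
\]
Either of \eqref{eq:lipinf} and \eqref{eq:liptwo} now forces $\dist(Q,\partial D)^2\le C|Q|\le C(\diam Q)^2$, with $C$ independent of $Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:onestep}]
By \eqref{eq:mono}, $0\le\Lambda(\gamma)-\Lambda(1)-F\eta\le-F(\eta^2/\gamma)$. Hence \eqref{eq:BHH} gives
\begin{equation}\label{eq:remainder}
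\|\Lambda(\gamma)-\Lambda(1)-F\eta\|_{\HS}\le C\|\eta\|_{L^4(\Omega)}^2.
\end{equation}
For $\xi\in W\cap L^\infty(\Omega)$, apply \eqref{eq:liptwo} with $K=3/2$ to $1+t\xi$ and $1$, divide by $t$, and let $t\to0^+$. By \eqref{eq:remainder}, this yields $\|\xi\|_{L^2(\Omega)}\le C\|F\xi\|_{\HS}$, which extends to $X$ by \eqref{eq:BHH}. Thus $F|_X$ is injective with closed range, and $\widehat\eta=F^\dagger Y$, where the Moore--Penrose inverse $F^\dagger$ of $F|_X$ has norm at most $C$. For any $\xi\in X$,
\[
\|\widehat\eta-\xi\|_{L^2(\Omega)}=\|F^\dagger(Y-F\xi)\|_{L^2(\Omega)}\le C\big(\|Y-F\eta\|_{\HS}+\|F(\eta-\xi)\|_{\HS}\big).
\]
The claim follows from \eqref{eq:remainder}, \eqref{eq:BHH} and the triangle inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAS} G.~S. Alberti, \'A.~Arroyo and M.~Santacesaria. Inverse problems on low-dimensional manifolds. {\em Nonlinearity}, 36, 2023.

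\bibitem{ADGS} G.~Alessandrini, M.~V. de Hoop, R.~Gaburro and E.~Sincich. Lipschitz stability for the electrostatic inverse boundary value problem with piecewise linear conductivities. {\em J. Math. Pures Appl.}, 107, 2017.

\bibitem{AV} G.~Alessandrini and S.~Vessella. Lipschitz stability for the inverse conductivity problem. {\em Adv. in Appl. Math.}, 35, 2005.

\bibitem{AIM} K.~Astala, T.~Iwaniec and G.~Martin. {\em Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}. Princeton University Press, 2009.

\bibitem{AIS} K.~Astala, T.~Iwaniec and E.~Saksman. Beltrami operators in the plane. {\em Duke Math. J.}, 107, 2001.

\bibitem{AP} K.~Astala and L.~P\"aiv\"arinta. Calder\'on's inverse conductivity problem in the plane. {\em Ann. of Math.}, 163, 2006.

\bibitem{BHH} J.~Bisch, M.~Hirvensalo and N.~Hyv\"onen. Continuity of the linearized forward map of electrical impedance tomography from square-integrable perturbations to Hilbert--Schmidt operators. arXiv:2409.10671.

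\bibitem{Bourgeois} L.~Bourgeois. A remark on Lipschitz stability for inverse problems. {\em C. R. Math. Acad. Sci. Paris}, 351, 2013.

\bibitem{CFR} A.~Clop, D.~Faraco and A.~Ruiz. Stability of Calder\'on's inverse conductivity problem in the plane for discontinuous conductivities. {\em Inverse Probl. Imaging}, 4, 2010.

\bibitem{GHH} H.~Garde, M.~Hirvensalo and N.~Hyv\"onen. Infinite-dimensional Lipschitz stability in the Calder\'on problem and general Zernike bases. arXiv:2502.16264.

\bibitem{GH22} H.~Garde and N.~Hyv\"onen. Series reversion in Calder\'on's problem. {\em Math. Comp.}, 91, 2022.

\bibitem{GH24} H.~Garde and N.~Hyv\"onen. Linearised Calder\'on problem: Reconstruction and Lipschitz stability for infinite-dimensional spaces of unbounded perturbations. {\em SIAM J. Math. Anal.}, 56, 2024. arXiv:2204.10164.

\bibitem{GH26} H.~Garde and N.~Hyv\"onen. Sharp exhaustive Lipschitz stability for a linearized Calder\'on problem. arXiv:2612.07951.

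\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. {\em Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.

\bibitem{Harrach} B.~Harrach. Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes. {\em Inverse Problems}, 35, 2019.

\bibitem{HU} B.~Harrach and M.~Ullrich. Monotonicity-based shape reconstruction in electrical impedance tomography. {\em SIAM J. Math. Anal.}, 45, 2013.

\bibitem{HKZ} H.~Hedenmalm, B.~Korenblum and K.~Zhu. {\em Theory of Bergman Spaces}. Springer, 2000.

\bibitem{LLS} M.~Lassas, T.~Liimatainen and M.~Salo. The Poisson embedding approach to the Calder\'on problem. {\em Math. Ann.}, 377, 2020.

\bibitem{MMM} H.~R. MacMillan, T.~A. Manteuffel and S.~F. McCormick. First-order system least squares and electrical impedance tomography. {\em SIAM J. Numer. Anal.}, 42, 2004.

\bibitem{Mandache} N.~Mandache. Exponential instability in an inverse problem for the Schr\"odinger equation. {\em Inverse Problems}, 17, 2001.

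\bibitem{OpenAI} OpenAI. Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch. Preprint, github.com/openai/math, 2026.

\bibitem{Peetre} J.~Peetre. Une caract\'erisation abstraite des op\'erateurs diff\'erentiels. {\em Math. Scand.}, 7, 1959; correction, 8, 1960.

\bibitem{Rondi} L.~Rondi. A remark on a paper by Alessandrini and Vessella. {\em Adv. in Appl. Math.}, 36, 2006.

\bibitem{SU} J.~Sylvester and G.~Uhlmann. Inverse boundary value problems at the boundary---continuous dependence. {\em Comm. Pure Appl. Math.}, 41, 1988.

\bibitem{Vekua} I.~N. Vekua. {\em Generalized Analytic Functions}. Pergamon Press, 1962.

\bibitem{WR} R.~Winkler and A.~Rieder. Resolution-controlled conductivity discretization in electrical impedance tomography. {\em SIAM J. Imaging Sci.}, 7, 2014.

\end{thebibliography}

\end{document}
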